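\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\shift}[1]{\mathrm{Shift}({#1})}
\newcommand{\csdist}{d_{\triangle}}
\newcommand{\indi}{\boldsymbol{1}}
\newcommand{\wto}{\rightharpoonup}

\title{Ordered Graph Limits via Weak Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orderons are the limit objects of dense vertex-ordered graphs. The central theorem about them, due to Ben-Eliezer, Fischer, Levi and Yoshida [ITCS'21], is that they form a compact space under the cut-shift distance. We give a short proof of this theorem.

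Given a sequence of orderons, we consider the weak $L^2$ limits of its rearrangements with vanishing shift. We choose one of these limits greedily, and verify that it is a cut-shift limit by rearranging a single sequence of sets. The argument uses no regularity lemma, martingale convergence or disintegration, and it does not assume the compactness of the space of graphons.
\end{abstract}

\section{Introduction}\label{sec:intro}

The theory of graph limits replaces large graphs by analytic objects. Which objects are needed, and when are there enough of them for every sequence to have a convergent subsequence? For dense unordered graphs the answer was given by Lov\'asz and Szegedy~\cite{LS06,LS07}: the objects are graphons, and they form a compact space under the cut distance.

Ben-Eliezer, Fischer, Levi and Yoshida~\cite{BFLY} developed the corresponding theory for graphs whose vertices are linearly ordered. Write $\Omega=[0,1]^2$. An \emph{orderon} is a measurable function $W\colon\Omega^2\to[0,1]$ with $W(u,v)=W(v,u)$. A point $(x,a)\in\Omega$ stands for a vertex at position $x$, and the coordinate $a$ lets vertices at the same position behave differently. An ordered graph $G$ on $[n]$ is represented by the orderon $W_G((x,a),(y,b))=G(\lceil nx\rceil,\lceil ny\rceil)$, defined almost everywhere.

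When two orderons are compared, vertices may be rearranged, at a price equal to the largest change in position. Let $\calF$ be the group of measure-preserving bijections of $\Omega$, and let $\pi_1(x,a)=x$. For $f\in\calF$ and an integrable $D\colon\Omega^2\to\mathbb{R}$, put
\[
W^f(u,v)=W(f(u),f(v)),\qquad
\shift{f}=\sup_{v\in\Omega}|\pi_1(f(v))-\pi_1(v)|,\qquad
\|D\|_\square=\sup_{S,T\subseteq\Omega}\left|\int_{S\times T}D\right|,
\]
where $S$ and $T$ are measurable. The \emph{cut-shift distance} is the pseudo-metric
\[
\csdist(W,U)=\inf_{f\in\calF}\left(\shift{f}+\|W^f-U\|_\square\right).
\]
This paper gives a simpler proof that the space of orderons is compact under $\csdist$.

\subsection{Main ingredients}\label{subsec:ingredients}

Every sequence of orderons has a weakly convergent subsequence, but the weak limit may be the wrong object. The odd-clique example of~\cite{BFLY} shows both the problem and its remedy. Cut $\Omega$ into $2n$ equal vertical strips, let $S_n$ be the union of the odd-numbered ones, and let $W_n=\indi_{S_n\times S_n}$. The weak limit is the constant $1/4$, in which the clique has disappeared. However, a bijection of shift at most $1/n$ carries $S_n$ to the fixed set $S=[0,1]\times[0,1/2]$, up to a null set. After this rearrangement the weak limit is $\indi_{S\times S}$, which is the cut-shift limit.

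We therefore follow an idea that Dole\v{z}al and Hladk\'y~\cite{DH19} used for graphons, and look for the limit among the weak limits of rearrangements. Let $\calL$ be the set of subsequential weak limits obtainable with shifts tending to zero. Two lemmas are needed.
\begin{description}
\item[Selection (Lemma~\ref{lem:selection}).] Some $U\in\calL$ is almost determined by its averages on a fine grid: every member of $\calL$ with the same averages is close to $U$ in $L^2$. This holds in any non-empty weakly compact set.
\item[Alignment (Lemma~\ref{lem:alignment}).] Along a subsequence, any sequence of subsets of $\Omega$ can be made to converge in measure by bijections that have vanishing shift and preserve the cells of a given grid. This is the only step that needs the second coordinate of $\Omega$.
\end{description}
If the weak convergence to $U$ were not convergence in cut-norm, we could align the sets witnessing the failure. This would produce a member of $\calL$ that has the same grid averages as $U$ but is far from $U$, which the selection rules out.

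\subsection{Main results}\label{subsec:results}

Let $\calW$ be the set of orderons, and let $\widetilde{\calW}$ be its quotient by the relation $\csdist(W,U)=0$. We prove Theorem~1.1 of~\cite{BFLY}.

\begin{theorem}[\cite{BFLY}]\label{thm:compactness}
Every sequence of orderons has a subsequence that converges to an orderon in $\csdist$. That is, the metric space $(\widetilde{\calW},\csdist)$ is compact.
\end{theorem}

The proof is in Section~\ref{sec:compactness}. Beyond basic integration theory, it relies on two textbook facts, stated in Section~\ref{sec:prelim}. For completeness, Section~\ref{sec:statistics} recalls the definition of the ordered subgraph frequencies $t(F,\cdot)$ and derives the existence of ordered graph limits.

\begin{corollary}[\cite{BFLY}]\label{cor:limit}
Let $\{G_n\}$ be ordered graphs such that $t(F,G_n)$ converges for every simple ordered graph $F$. Then some orderon $U$ satisfies $t(F,U)=\lim_n t(F,G_n)$ for all such $F$.
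\end{corollary}

\subsection{Related work}\label{subsec:related}

The original proof of Theorem~\ref{thm:compactness} extends the method of~\cite{LS07}. It uses weak regularity~\cite{FK99} to attach an infinite chain of partitions to each term of the sequence. Martingale convergence is then applied twice, to the shapes of the parts and to the densities between them, and the limit is assembled on a consistent chain of limit partitions. Our limit is a weak limit from the outset, so none of these objects has to be built. We keep one idea from that proof: a density depending on $x$ can be realized as a set by stacking in the second coordinate.

Garbe, Hancock, Hladk\'y and Sharifzadeh~\cite{GHHS23} gave another route to ordered graph limits in their work on Latin squares. They place the limit on an abstract probability space and record the order by a measure-preserving map to $[0,1]$. Their framework builds on the Lov\'asz--Szegedy theory, extended to vectors of bigraphons, and on the disintegration theorem. Neither is needed here.

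The closest works in method concern unordered graphs. Dole\v{z}al and Hladk\'y~\cite{DH19} choose a weak limit of rearrangements that minimizes an entropy, and test it by moving the witness sets to the left end of $[0,1]$. The plan of choosing a weak limit and testing it against rearranged witnesses is theirs. The minimum need not be attained among all weak accumulation points, so they must first find a suitable subsequence; Dole\v{z}al, Greb\'ik, Hladk\'y, Rocha and Rozho\v{n}~\cite{DGHRR21} develop this further, using transfinite induction. Our selection needs neither an optimizer nor a prepared subsequence, and our rearrangement of the witnesses has vanishing shift.

Finally, Lemma~\ref{lem:selection} is an elementary case of the principle that weakly compact sets have points of weak-to-norm continuity; see Namioka~\cite{Nam67,Nam74}. Such points play a similar role in the Baire category approach to differential inclusions, as in~\cite{DS09}. We prove the case we need directly.

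\section{Preliminaries}\label{sec:prelim}

Lebesgue measure is denoted by $\lambda$. We identify orderons that agree almost everywhere and regard $\calW$ as a subset of $L^2(\Omega^2)$. A change on a null set affects no integral, so the sets in the definition of the cut-norm may be taken to be Borel.

\subsection{Weak convergence and grid averages}

We write $V_n\wto V$ for weak convergence in $L^2$, meaning that $\int V_n\varphi\to\int V\varphi$ for every $\varphi\in L^2$.

\begin{fact}[{see~\cite[Chapter 3]{Bre11}}]\label{fact:weak}
A bounded closed convex subset of a separable Hilbert space is compact and metrizable in the weak topology.
\end{fact}

This applies to $\calW$, and also to the set of $[0,1]$-valued functions in $L^2(\Omega)$.

Let $\calD_m$ be the partition of $[0,1]$ into $2^m$ intervals of equal length. An \emph{$m$-cell} is a square $I\times J\subseteq\Omega$ with $I,J\in\calD_m$. Let $E_mW$ be obtained by averaging $W$ over each product of two $m$-cells. The operator $E_m$ is an orthogonal projection of finite rank, so $V_n\wto V$ implies $E_mV_n\to E_mV$ in $L^2$. We have $E_mE_{m'}=E_m$ for $m\le m'$. Also, $E_mW\to W$ in $L^2$ as $m\to\infty$, because this holds for continuous functions, which are dense.

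\subsection{Cut-norm and rearrangements}

For a symmetric $D\in L^2(\Omega^2)$, put $q(S)=\int_{S\times S}D$. Then $2\int_{S\times T}D=q(S\cup T)+q(S\cap T)-q(S\setminus T)-q(T\setminus S)$. Together with the Cauchy--Schwarz inequality, this gives the standard bounds
\begin{equation}\label{eq:cut}
\frac12\|D\|_\square\le\sup_{S\subseteq\Omega}\left|\int_{S\times S}D\right|\le\|D\|_2.
\end{equation}
For $f,g\in\calF$ we have $(W^f)^g=W^{f\circ g}$ and $\shift{f\circ g}\le\shift{f}+\shift{g}$. Our bijections come from the isomorphism theorem for measures.

\begin{fact}[{see~\cite[Theorem 17.41]{Kec95}}]\label{fact:iso}
Between any two Borel subsets of $\Omega$ of the same positive measure there is a measure-preserving Borel isomorphism.
\end{fact}

\begin{observation}\label{obs:match}
If $A$ and $B$ are Borel subsets of a rectangle $R\subseteq\Omega$, then some measure-preserving bijection $g\colon R\to R$ satisfies $\lambda(A\triangle g^{-1}(B))=|\lambda(A)-\lambda(B)|$.
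\end{observation}
\begin{proof}
By symmetry, assume that $\lambda(A)\le\lambda(B)$. If $\lambda(A)$ is $0$ or $\lambda(R)$, take the identity. Otherwise, choose a Borel set $B'\subseteq B$ of measure $\lambda(A)$, and use Fact~\ref{fact:iso} to map $A$ onto $B'$ and $R\setminus A$ onto $R\setminus B'$. Then $A\subseteq g^{-1}(B)$, which gives the equality.
\end{proof}

\section{Compactness of the space of orderons}\label{sec:compactness}

We prove the two lemmas and then combine them. The first one supplies the limit.

\begin{lemma}[selection]\label{lem:selection}
Every non-empty weakly compact set $\calL\subseteq\calW$ contains an orderon $U$ with the following property. For each $\eps>0$ there is an $m$ such that
\begin{equation}\label{eq:selection}
V\in\calL\ \text{ and }\ E_mV=E_mU\quad\Longrightarrow\quad\|V-E_mU\|_2\le\eps.
\end{equation}
\end{lemma}
\begin{proof}
Start with $\calL_0=\calL$ and $m_0=0$. For $k\ge1$, choose $U_k\in\calL_{k-1}$ of nearly maximal norm, and then $m_k>m_{k-1}$ large enough, so that
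\[
\|E_{m_k}U_k\|_2^2>\sup_{V\in\calL_{k-1}}\|V\|_2^2-\frac1k.
\]
Set $\calL_k=\{V\in\calL_{k-1}:E_{m_k}V=E_{m_k}U_k\}$. The sets $\calL_k$ are non-empty, weakly compact and nested, so they have a common member $U$.

Suppose that $V\in\calL$ and $E_{m_k}V=E_{m_k}U$. Then $E_{m_j}V=E_{m_j}U=E_{m_j}U_j$ for all $1\le j\le k$, and hence $V\in\calL_k$. By Pythagoras' theorem,
\[
\|V-E_{m_k}U\|_2^2=\|V-E_{m_k}V\|_2^2=\|V\|_2^2-\|E_{m_k}U_k\|_2^2<\frac1k.
\]
Thus $m=m_k$ works for any $k\ge\eps^{-2}$.
\end{proof}

The second lemma treats an arbitrary sequence of sets as we treated the odd strips in Subsection~\ref{subsec:ingredients}, working separately in each row of the grid.

\begin{lemma}[alignment]\label{lem:alignment}
Let $m\in\mathbb{N}$ and let $S_1,S_2,\ldots\subseteq\Omega$ be Borel sets. There are a Borel set $S$, indices $i_1<i_2<\cdots$, and bijections $g_k\in\calF$ mapping every $m$-cell onto itself, such that
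\[
\shift{g_k}\to0\qquad\text{and}\qquad\lambda\left(S\triangle g_k^{-1}(S_{i_k})\right)\to0.
\]
\end{lemma}
\begin{proof}
By Fact~\ref{fact:weak}, we may pass to a subsequence along which $\indi_{S_i}\wto s$ for a Borel function $s\colon\Omega\to[0,1]$. Stack the mass of $s$ at the bottom of each row, by setting
\[
S=\bigcup_{J\in\calD_m}\left\{(x,a)\in[0,1]\times J\;:\;a<\inf J+\int_Js(x,b)\,db\right\}.
\]
If $R=I\times J$, where $I$ is any interval and $J\in\calD_m$, then Fubini's theorem gives
\begin{equation}\label{eq:rectangle}
\lambda(S\cap R)=\int_Rs=\lim_{i\to\infty}\lambda(S_i\cap R).
\end{equation}
For $k=1,2,\ldots$, partition $\Omega$ into the rectangles $R=I\times J$ with $I\in\calD_{m+k}$ and $J\in\calD_m$. There are finitely many of them, so by~\eqref{eq:rectangle} we can choose $i_k$, larger than the previous indices, with
\[
\sum_R\left|\lambda(S\cap R)-\lambda(S_{i_k}\cap R)\right|\le\frac1k.
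\]
Define $g_k$ on each $R$ by applying Observation~\ref{obs:match} to $S\cap R$ and $S_{i_k}\cap R$. Then $\lambda(S\triangle g_k^{-1}(S_{i_k}))\le1/k$. Each $R$ is mapped onto itself, lies in a single $m$-cell, and has width at most $2^{-k}$. Hence $g_k$ maps every $m$-cell onto itself and $\shift{g_k}\le2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compactness}]
Given orderons $W_1,W_2,\ldots$, let
\[
\calL=\bigcup_{\vphantom{j}}\Bigl\{\,V\in\calW\;:\;W_{n_i}^{f_i}\wto V\,\Bigr\},
\]
where the union is over all $n_1<n_2<\cdots$ and all $f_1,f_2,\ldots\in\calF$ with $\shift{f_i}\to0$. The weak topology on $\calW$ is metrizable, so $\calL$ is the intersection, over $j\ge1$, of the weak closures of the nested sets $\{W_n^f:n\ge j,\ \shift{f}\le1/j\}$. By Fact~\ref{fact:weak}, $\calL$ is therefore non-empty and weakly compact.

Take $U\in\calL$ from Lemma~\ref{lem:selection}, and take $V_i=W_{n_i}^{f_i}\wto U$ as in the definition of $\calL$. Since $\csdist(W_{n_i},U)\le\shift{f_i}+\|V_i-U\|_\square$, it suffices to prove that $\|V_i-U\|_\square\to0$.

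Suppose not. By~\eqref{eq:cut}, after passing to a subsequence there are $\eps>0$ and Borel sets $S_i$ with $|\int_{S_i\times S_i}(V_i-U)|\ge3\eps$ for all $i$. Choose $m$ satisfying~\eqref{eq:selection}. The case $V=U$ of~\eqref{eq:selection} gives $\|U-E_mU\|_2\le\eps$, and so
\begin{equation}\label{eq:witness}
\left|\int_{S_i\times S_i}(V_i-E_mU)\right|\ge2\eps\qquad\text{for all }i.
\end{equation}
Apply Lemma~\ref{lem:alignment} and pass to the subsequence it provides. We obtain a set $S$ and bijections $g_i$ preserving every $m$-cell, such that $\shift{g_i}\to0$ and the sets $T_i=g_i^{-1}(S_i)$ satisfy $\lambda(S\triangle T_i)\to0$. Passing to a subsequence once more, we may assume that $V_i^{g_i}\wto V$ for some orderon $V$.

We have $V\in\calL$, because $V_i^{g_i}=W_{n_i}^{f_i\circ g_i}$ and $\shift{f_i\circ g_i}\to0$. As $g_i$ preserves every $m$-cell,
\[
E_mV=\lim_{i\to\infty}E_m(V_i^{g_i})=\lim_{i\to\infty}E_mV_i=E_mU.
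\]
Hence $\|V-E_mU\|_2\le\eps$ by~\eqref{eq:selection}. Preservation of the cells also gives $(E_mU)^{g_i}=E_mU$, so a change of variables yields
\begin{align*}
\int_{S_i\times S_i}(V_i-E_mU)&=\int_{T_i\times T_i}(V_i^{g_i}-E_mU)\\
&=\int_{S\times S}(V_i^{g_i}-E_mU)+o(1)\;\longrightarrow\;\int_{S\times S}(V-E_mU).
\end{align*}
Here the error term is at most $2\lambda(S\triangle T_i)$ in absolute value, since the integrand takes values in $[-1,1]$. By~\eqref{eq:cut}, the last integral has absolute value at most $\|V-E_mU\|_2\le\eps$. This contradicts~\eqref{eq:witness}.
\end{proof}

\section{Subgraph statistics}\label{sec:statistics}

It remains to derive Corollary~\ref{cor:limit}, which we do by the usual counting argument; compare~\cite{LS06,BFLY}. Fix a simple ordered graph $F$ on $[k]$. Let $O\subseteq\Omega^k$ be the set of tuples with $\pi_1(v_1)<\cdots<\pi_1(v_k)$, and define
\[
\Phi_W(v_1,\ldots,v_k)=\prod_{\substack{i<j\\ ij\in E(F)}}W(v_i,v_j)\prod_{\substack{i<j\\ ij\notin E(F)}}\bigl(1-W(v_i,v_j)\bigr),
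\qquad
t(F,W)=k!\int_O\Phi_W.
\]
For an ordered graph $G$, put $t(F,G)=t(F,W_G)$. This is the probability that $k$ independent uniform vertices of $G$, once sorted, induce $F$.

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
By Theorem~\ref{thm:compactness}, after passing to a subsequence there are an orderon $U$ and $f_n\in\calF$ with $\shift{f_n}\to0$, such that $V_n=W_{G_n}^{f_n}$ satisfies $\|V_n-U\|_\square\to0$. Applying $f_n$ to every entry of a tuple can change its membership in $O$ only if two of its positions are within $2\,\shift{f_n}$ of each other. The measure of such tuples tends to zero, so $t(F,G_n)-t(F,V_n)\to0$.

Next, for measurable $A_1,\ldots,A_k\subseteq\Omega$ we have
\[
\left|\int_{A_1\times\cdots\times A_k}(\Phi_{V_n}-\Phi_U)\right|\le\binom k2\|V_n-U\|_\square.
\]
To see this, replace $V_n$ by $U$ in one factor at a time. When the factor belongs to the pair $ij$ and the other variables are fixed, the change has the form $\pm\int p(v_i)\,r(v_j)\,(V_n-U)(v_i,v_j)$ with $0\le p,r\le1$. Its absolute value is at most $\|V_n-U\|_\square$, because $p$ and $r$ are averages of indicators of their superlevel sets.

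The indicators of the sets $A_1\times\cdots\times A_k$ span a dense subspace of $L^2(\Omega^k)$, and the functions $\Phi_{V_n}$ are uniformly bounded. Hence $\Phi_{V_n}\wto\Phi_U$, and testing against $\indi_O$ gives $t(F,V_n)\to t(F,U)$. Since $t(F,G_n)$ converges along the whole sequence, its limit is $t(F,U)$.
\end{proof}

\end{document}
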